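\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cin}{c_{\mathrm{in}}}
\newcommand{\cout}{c_{\mathrm{out}}}
\newcommand{\dup}{d^{\mathrm{upper}}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\typ}{\mathcal{T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title[Monte Carlo below the Kesten--Stigum threshold]{Free energy barriers and exponential time for Monte Carlo community detection below the Kesten--Stigum threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

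\begin{document}

\begin{abstract}
Consider the stochastic block model with $k$ groups, constant average degree $d$, and second eigenvalue $\lambda$. Below the Kesten--Stigum threshold $d\lambda^2=1$, community detection can be information-theoretically possible but is conjectured to be hard. Banks and Moore asked for a proof that Monte Carlo takes exponential time there from a uniformly random start, because of a free energy barrier. We give one for Bayesian samplers that infer the parameters along with the labels. For every $k$, $d$ and $\lambda$ with $d\lambda^2<1$, any such sampler that makes local moves needs $\e^{\Omega(n)}$ steps to label the vertices better than chance. The barrier is present for every prior on block models with bounded rates, and for some priors it disappears as soon as $d\lambda^2>1$. For large constant degree we also show that a barrier extends up to the Kesten--Stigum threshold for every pairwise Hamiltonian, at any fixed temperature on the natural scale, whether or not the system is glassy. This covers the posterior with known parameters, and implies that simulated tempering from a uniformly random start takes exponential time.
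\end{abstract}

\maketitle

\section{Introduction}

In the stochastic block model~\cite{HLL83}, each of $n$ vertices belongs to one of $k$ hidden groups. Two vertices are joined with probability $\cin/n$ if they share a group and $\cout/n$ if they do not. Since the degrees are bounded on average, the groups cannot be recovered exactly. The \emph{detection} problem asks only for a labeling that agrees with them better than a random guess.

A standard approach is Markov chain Monte Carlo. One puts a prior on the labels and on the matrix of edge rates, and samples from the posterior by changing one label at a time, often with the rates integrated out~\cite{NS01,NR16,Pei17}. The statistical guarantees of this method concern its stationary distribution. This paper is about the time needed to get there.

\subsection{The Kesten--Stigum bound, the hard phase, and free energy barriers}

The model is described by its average degree and second eigenvalue,
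\[
d=\frac{\cin+(k-1)\cout}{k}\,,\qquad \lambda=\frac{\cin-\cout}{kd}\,.
\]
Decelle, Krzakala, Moore and Zdeborov\'a~\cite{DKMZ11} conjectured that efficient detection is possible exactly when $d\lambda^2>1$, the Kesten--Stigum bound~\cite{KS66}. Efficient algorithms above this bound are known~\cite{Mas14,MNS18,BLM18,AS18}. Below it, detection is impossible for $k=2$~\cite{MNS15}, and according to a recent preprint also for $k=3$~\cite{OAI26}.

Larger $k$ behaves differently. Banks and Moore~\cite{BM16} showed that exhaustive search succeeds once $d$ exceeds
\begin{equation}\label{eq:dup}
\dup=\frac{2k\log k}{(1+(k-1)\lambda)\log(1+(k-1)\lambda)+(k-1)(1-\lambda)\log(1-\lambda)}\,.
\end{equation}
This is less than $1/\lambda^2$ for $k\ge5$ and $\lambda$ sufficiently negative, and for some positive $\lambda$ when $k\ge11$. Abbe and Sandon~\cite{AS18} obtained related bounds independently, and the exact threshold for $\lambda<0$ was found in~\cite{CKPZ18}. The evidence that this regime is computationally hard comes mainly from low-degree polynomials~\cite{HS17,SW25,DHSS25} and semidefinite programming~\cite{BMR21}.

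The physical explanation is a free energy barrier separating the labelings that are uncorrelated with the truth from those that are correlated with it. In their conclusion, Banks and Moore proposed making this rigorous, and proving that Monte Carlo from a uniformly random state takes exponential time.

Lower bounds for Markov chains are known in other planted problems, starting with Jerrum's work on cliques~\cite{Jer92}. They are typically proved by exhibiting a free energy well~\cite{BWZ20}. The closest general result is due to Bandeira et al.~\cite{BEH22}, who derive wells in Gaussian models from an annealed version of the Franz--Parisi potential~\cite{FP95}. A well by itself gives a lower bound only for some bad initial state. Natural initial states are much harder to handle, as in the work of Chen, Mossel and Zadik~\cite{CMZ23} on the Metropolis process and simulated tempering for planted cliques.

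A second difficulty is that the uncorrelated phase is expected to be glassy throughout the hard regime~\cite{AFUZ19,AR23}, so that annealed estimates do not give its free energy. For the block model there are positive results on Monte Carlo when the signal is strong enough~\cite{ZG21,LMR24}. We are not aware of an earlier exponential lower bound from a random start in the hard regime.

\subsection{Our contribution}

Our first result holds at every degree. If $d\lambda^2<1$, a local Markov chain that preserves the posterior of a Bayesian block model, started from the prior, stays uncorrelated with the truth for exponentially many steps. The model may have the wrong number of groups and any prior on labelings. We need only that its rates are bounded and that it does not rule out an \ER\ graph in advance. The transition rule may depend on the graph in any way, and need not be efficiently computable.

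The proof weighs two kinds of hypotheses. Suppose a hypothesis claims community structure with eigenvalue $\lambda'$. Giving it a small amount $I$ of information about the true groups costs $nI$ in entropy, and gains at most about $d|\lambda\lambda'|\,nI$ in log-likelihood. If $d\lambda'^2$ is not much more than $1$, the cost wins. If $d\lambda'^2$ is larger, the hypothesis predicts structure that the graph visibly lacks, and it pays an exponential penalty that does not shrink with $I$. In both cases the posterior has a barrier. When the rates are unknown, the prior is a warm start on the near side of it. We also show that the barrier can vanish when $d\lambda^2>1$.

Our second result applies when $d$ is a large constant, and needs no Bayesian interpretation. Every Gibbs measure with pairwise interactions on the edges has a barrier, whose height is measured from the true free energy of the uncorrelated phase. We never compute that free energy. Instead we show that at small overlaps a Gibbs measure cannot tell $k$ planted groups from $k-1$ independent planted bisections. Below the Kesten--Stigum bound those bisections are undetectable by any method, so they cannot change the free energy.

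We do not settle every form of the question in~\cite{BM16}. In particular, Glauber dynamics with the parameters clamped at their true values is covered only for large $d$, and only when started from the uncorrelated phase or combined with tempering.

\section{Our model, notation, and results}

The parameters $k\ge2$, $d>0$ and $\lambda\in[-1/(k-1),1]$ are fixed, and $n\to\infty$. The planted partition $\sigma$ is uniform in $[k]^n$. Choose $x^{(1)},\dots,x^{(k)}\in\R^{k-1}$ with $x^{(r)}\cdot x^{(r')}=k\,1_{r=r'}-1$, and put $x_v=x^{(\sigma_v)}$. The vectors $x_v$ are independent, with mean zero and identity covariance. Given $\sigma$, the edge indicators $A_{uv}$ of $G$ are independent with means
\[
p_{uv}=p\,(1+\lambda\,x_u\cdot x_v)\,,\qquad p=d/n\,.
\]
We write $\P$ for this model and $\Q$ for $G(n,p)$.

A \emph{labeling} is a vector $\tau\in[q]^n$, where $q$ need not equal $k$. Let $m_u$ be the empirical distribution of $\sigma$ on the vertices having the same label as $u$. The overlap and the information of $\tau$ are
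\[
\ov(\tau)=\frac1n\sum_u\max_r m_u(r)\,,\qquad
I(\tau)=\frac1n\sum_u\KL(m_u\,\|\,\mathrm{uniform})\,.
\]
Thus $\ov(\tau)$ is the fraction of vertices classified correctly by the best map from labels to groups. The bounds $\max_r m(r)\ge\sum_r m(r)^2$ and $\KL\le\chi^2$, together with Pinsker's inequality, give
\begin{equation}\label{eq:ov}
\frac{1+I(\tau)}{k}\le\ov(\tau)\le\frac1k+\sqrt{I(\tau)/2}\,.
\end{equation}

A \emph{hypothesis} is a pair $\omega=(\tau,\theta)$, where $\theta$ is a symmetric $q\times q$ matrix with entries in $[0,M]$. It asserts that the edges are independent with probabilities $\theta_{uv}/n$, where $\theta_{uv}=\theta(\tau_u,\tau_v)$. Here $M\ge d$ is a constant, and $q$ may grow as long as $q=o(n/\log n)$. A \emph{prior} is any probability measure $\nu$ on hypotheses, chosen without seeing $G$ or $\sigma$. The posterior is proportional to the measure
\[
w(\mathcal B)=\int_{\mathcal B}L_\omega\,d\nu(\omega)\,,\qquad
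L_\omega=\frac{\Pr[G\mid\omega]}{\Q(G)}\,.
\]

Call $\nu$ \emph{open-minded} if for each $\eta>0$, uniformly in $\tau$,
\[
\nu\big(\text{all entries of $\theta$ are within $\eta$ of $d$}\;\big|\;\tau\big)\ge\e^{-o(n)}\,.
\]
This holds, for example, if $q=o(\sqrt n)$ and the entries of $\theta$ on and above the diagonal are independent and uniform in $[0,M]$. A \emph{sampler} is a Markov chain that leaves $w$ invariant. Its state is either $(\tau,\theta)$, or $\tau$ alone with $\theta$ integrated out. It is \emph{$\delta$-local} if each step changes at most $\delta n$ labels.

\begin{theorem}\label{thm:time}
Suppose $d\lambda^2<1$, and fix $M$ and $\eps>0$. There are $\delta,c>0$ such that the following holds for every open-minded prior and every $\delta$-local sampler. Draw the initial labeling from the prior, or from any distribution whose density with respect to the prior is at most $\e^{o(n)}$. If the state includes $\theta$, draw it from the posterior given that labeling. Then with high probability, every labeling visited in the first $\e^{cn}$ steps has overlap at most $1/k+\eps$.
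\end{theorem}

\begin{corollary}\label{cor:gap}
Let $q=k$ and $M>\max(\cin,\cout)$, and take the uniform prior on $\tau$ and on $\theta$. If $\dup<d<1/\lambda^2$, then a sample from the posterior has overlap bounded above $1/k$ with high probability. However, Glauber dynamics from a uniformly random labeling needs $\e^{\Omega(n)}$ steps to reach any fixed overlap greater than $1/k$.
\end{corollary}

This includes planted $k$-coloring, $\lambda=-1/(k-1)$, for every $k\ge5$ and $\dup<d<(k-1)^2$. The barrier behind these statements is as follows.

\begin{theorem}\label{thm:barrier}
{\rm(a)} Suppose $d\lambda^2<1$ and fix $M$. There are $a_0,c>0$ such that for every prior and every fixed $a\in(0,a_0)$, with high probability
\[
w(a\le I\le a_0)\le\e^{-can}\qquad\text{and}\qquad w(I\le a_0)\le\e^{o(n)}\,.
\]
{\rm(b)} Suppose $d\lambda^2>1$. There are $c>0$ and an open-minded prior with $q=2$ and $M=2d$ such that, for every small enough fixed $a>0$, with high probability $w(a\le I\le2a)\ge\e^{can}$.
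\end{theorem}

We now turn to general Hamiltonians. Fix $q$, and let
\begin{equation}\label{eq:ham}
H(\tau)=U(\tau)+\frac1{\sqrt d}\sum_{u<v}(A_{uv}-p)\,J(\tau_u,\tau_v)\,.
\end{equation}
Here $J$ is a symmetric matrix with entries in $[-M,M]$, and $U:[q]^n\to\R\cup\{-\infty\}$ is any function, finite somewhere, that does not depend on $G$ or $\sigma$. In this setting $M$ is an arbitrary constant that bounds the inverse temperature. For large $d$ and $d\lambda^2\le1$, the posterior with known parameters has this form with $M=O(k)$. So do Potts models, with or without a balance constraint, and systems of coupled replicas.

Write $Z(\mathcal B)=\sum_{\tau\in\mathcal B}\e^{H(\tau)}$, and let $F_0=\E_\Q\log Z([q]^n)$ be the free energy on an \ER\ graph. We measure correlation with $\sigma$ by the Frobenius norm $|R|$ of the $(k-1)\times q$ matrix
\[
R(\tau)=\frac1n\sum_v x_v\,e_{\tau_v}^{\mathsf T}\,,
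\]
where $e_1,\dots,e_q$ is the standard basis. Since $k\,1_{\sigma_v=r}=1+x_v\cdot x^{(r)}$, we have $\ov(\tau)\le1/k+\sqrt q\,|R(\tau)|$.

\begin{theorem}\label{thm:general}
Fix $k,q,M$ and $0<\kappa<1$. There are $c,\eps_0>0$ such that for each $\eps\in(0,\eps_0)$ there is a $d_0$ with the following property. If $d\ge d_0$ and $d\lambda^2\le\kappa$, then for every Hamiltonian~\eqref{eq:ham},
\[
\log Z(|R|<\eps)\ge F_0-c\eps^2n
\qquad\text{and}\qquad
\log Z(\eps\le|R|\le2\eps)\le F_0-2c\eps^2n
\]
with probability $1-\e^{-\Omega(n)}$, uniformly in $U$ and $J$.
\end{theorem}

\begin{corollary}\label{cor:temper}
In this setting there is a $\delta>0$ such that, with high probability, each of the following chains keeps $|R|<\eps$ for $\e^{c\eps^2n/2}$ steps, provided that it is $\delta$-local.
\begin{enumerate}
\item Any chain preserving the Gibbs measure of $H$, started from that measure conditioned on $|R|<\eps$.
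\item Simulated tempering~\cite{MP92} over polynomially many Hamiltonians $H_0=0,H_1,H_2,\dots$ of the form~\eqref{eq:ham}, with stationary weights $\e^{H_j(\tau)-F_0(H_j)}$, started at $j=0$ from a uniformly random labeling.
\end{enumerate}
\end{corollary}

The weights in (2) are the ones that balance the levels, to exponential order, on a graph with no communities. Theorems~\ref{thm:time} and~\ref{thm:barrier} are proved in \S\ref{sec:bayes}, and Theorem~\ref{thm:general} in \S\ref{sec:general}. Both sections use the following standard fact.

\begin{lemma}\label{lem:conc}
Let $F$ be a function of independent random variables that changes by at most $\Lambda$ when any one of them changes. Suppose the $i$th variable takes some default value with probability $1-\pi_i$, where $\sum_i\pi_i\le Cn$. Then $\Var F\le C\Lambda^2n$, and
\[
\Pr\big[|F-\E F|\ge tn\big]\le2\exp\Big(-\frac{t^2n}{2C\Lambda^2+\Lambda t}\Big)\,.
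\]
\end{lemma}

\begin{proof}
The increments of the Doob martingale are bounded by $\Lambda$ and have conditional variances at most $\pi_i\Lambda^2$. Apply Freedman's inequality~\cite{Fre75}.
\end{proof}

\section{The Barrier for Bayesian Samplers}\label{sec:bayes}

For functions on the vertices we use the inner product $\langle f,g\rangle=\frac1n\sum_uf_u\cdot g_u$ and the similarly normalized norms $\|\cdot\|_1$ and $\|\cdot\|_2$. The structure claimed by a hypothesis is recorded in the symmetric matrix
\[
\Theta_{uv}=(\theta_{uv}-d)/n\,.
\]
Its operator norm satisfies $\|\Theta\|\le M$. For a symmetric block model with degree $d$ and eigenvalue $\lambda'$, it is asymptotic to $d|\lambda'|$. All constants in this section are uniform in $q$, $\omega$ and $\sigma$.

\subsection{The annealed bound}

We begin with the expected likelihood of a single hypothesis. This is the calculation behind the second moment bound of~\cite{BM16} and the annealed potential of~\cite{BEH22}, arranged so that it does not depend on the number or sizes of the label classes.

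Let $f_u$ be the average of $x_v$ over the vertices $v$ with $\tau_v=\tau_u$. Then $km_u(r)-1=f_u\cdot x^{(r)}$, and the mean square of this over $r$ is $|f_u|^2$. The inequality $(1+z)\log(1+z)-z\ge z^2/(2+2|z|)$ therefore gives
\begin{equation}\label{eq:kl}
\KL(m_u\,\|\,\mathrm{uniform})\ge\frac{|f_u|^2}{2(1+\sqrt k\,|f_u|)}\,.
\end{equation}
In particular $\|f\|_2^2\le2(1+k)I$.

\begin{lemma}\label{lem:annealed}
There is a constant $C$ such that, for all $\omega$ and $\sigma$,
\[
\E[L_\omega\mid\sigma]\le C\exp\Big(n\big(|\lambda|\,\|\Theta\|\,I+CI^{5/4}\big)\Big)\,.
\]
\end{lemma}

\begin{proof}
The factor of $L_\omega$ belonging to the pair $uv$ has conditional mean $1+\lambda(x_u\cdot x_v)(\theta_{uv}-d)/(n-d)$. Since $\theta_{uv}$ depends only on the labels,
\[
\log\E[L_\omega\mid\sigma]\le\frac{\lambda n}2\langle x,\Theta x\rangle+O(1)=\frac{\lambda n}2\langle f,\Theta f\rangle+O(1)\,.
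\]
We may assume $I>0$. Write $f=f'+f''$, where $f'$ keeps the entries with $|f_u|\le I^{1/4}$. By~\eqref{eq:kl}, $\|f'\|_2^2\le2(1+\sqrt kI^{1/4})I$. Also $\|f''\|_1\le I^{-1/4}\|f\|_2^2=O(I^{3/4})$. The entries of $\Theta$ are at most $M/n$ in absolute value, so
\[
|\langle f,\Theta f\rangle|\le\|\Theta\|\,\|f'\|_2^2+2M\|f''\|_1\|f\|_1\le2\|\Theta\|\,I+O(I^{5/4})\,.\qedhere
\]
\end{proof}

The entropy cost of information is given by the method of types. A label class has at most $(n+1)^k$ possible empirical distributions, so for each fixed $\tau$, averaging over $\sigma$,
\begin{equation}\label{eq:types}
\E\,\e^{nI(\tau)}\le(n+1)^{kq}=\e^{o(n)}\,.
\end{equation}
Together with Lemma~\ref{lem:annealed}, this gives a barrier for hypotheses with $|\lambda|\,\|\Theta\|$ bounded below $1$. For the other hypotheses the annealed bound is too weak.

\subsection{Hypotheses with strong structure do not fit the graph}

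We show that when $\|\Theta\|>\sqrt d$ and $I$ is small, almost all of $\E[L_\omega\mid\sigma]$ comes from atypical graphs. This is a conditional and uniform relative of the fact that condensation occurs no later than the Kesten--Stigum bound~\cite{CEJKK18}. The proof uses the linear estimator of~\cite{KS66} with a few revealed labels, as in~\cite{KMS16}, and tests it on held-out edges, as in~\cite{HS17,DHSS25}.

\begin{lemma}\label{lem:strong}
Fix $\gamma>1$. There are $a_1,c_1>0$, and an event $\typ$ of probability $1-o(1)$ that depends on $\sigma$, $G$ and independent auxiliary randomness, such that for large $n$
\[
\E[L_\omega1_\typ\mid\sigma]\le\e^{-c_1n}\,\E[L_\omega\mid\sigma]
\]
for all $\sigma$ and $\omega$ with $\|\Theta\|\ge\gamma\sqrt d$ and $I\le a_1$.
\end{lemma}

\begin{proof}
Choose $s\in(0,1)$ with $\rho:=1/((1-s)\gamma^2)<1$. We will fix further constants in the order $K,\alpha,\ell,D,\eta,a_1$. Set each edge of $G$ aside independently with probability $s$, and call the graph of remaining edges $G_1$.

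\smallskip\noindent\emph{The typical event.} Let $M_1=M/\sqrt d$. A \emph{guess} is a pair $(\xi,\tilde\mu)$. Here $\xi\in\{0,\pm1\}^n$ has at most $2\alpha n$ nonzero entries, and $\tilde\mu$ is a multiple of $1/n$ with $\sqrt d\le|\tilde\mu|\le M+1$. For any $\xi\in\{0,\pm1\}^n$ and any such $\tilde\mu$, put
\[
Y_v=\frac{M_1}{\alpha\,((1-s)\tilde\mu)^\ell}\sum_{v=v_0,v_1,\dots,v_\ell}\xi_{v_\ell}\,,
\]
summing over the self-avoiding paths of length $\ell$ in $G_1$. Call $v$ \emph{tame} if, in $G_1$, all vertices within distance $\ell$ of $v$ have degree at most $D$. Let $y_v$ be $Y_v$ clipped to $[-K,K]$ if $v$ is tame, and $0$ otherwise. Define
\[
S=\sum_{uv\text{ set aside}}y_uy_v-s\sum_{u<v}p_{uv}\,y_uy_v\,.
\]
Let $\typ$ be the event that
\begin{enumerate}
\item[(i)] $G$ has $(d/2\pm\eta)n$ edges and $(\e^{-d}\pm\eta)n$ isolated vertices, where $\eta<d/2$; and
\item[(ii)] $|S|<s\sqrt d\,n/8$ for every guess.
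\end{enumerate}

Condition (i) holds with high probability. For (ii), condition on $\sigma$ and on a graph $G_1$ with at most $dn$ edges. Each guess then determines $y$. The set-aside edges are independent, with probabilities $sp_{uv}(1+O(1/n))$ on the pairs outside $G_1$, so $S$ has mean $O(1)$. By Lemma~\ref{lem:conc}, a given guess violates (ii) with probability at most $2\e^{-c'n}$, where $c'>0$ depends only on $k,d,s$ and $K$. There are at most $\e^{O(\alpha\log(1/\alpha))n}$ guesses. We choose $\alpha$ small enough in terms of $K$ that the union bound applies. Then $\P(\typ)\to1$.

\smallskip\noindent\emph{The tilted model.} Fix $\sigma$ and $\omega$ as in the lemma, and let $\P'$ be $\P(\cdot\mid\sigma)$ reweighted by $L_\omega$. We must show that $\P'(\typ)\le\e^{-c_1n}$. Under $\P'$ the edges are independent, with probabilities $T_{uv}(1+O(1/n))$, where
\[
T_{uv}=\theta_{uv}(1+\lambda\,x_u\cdot x_v)/n\,.
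\]
Let $T^0$ be the matrix with entries $p(1+\lambda\,x_u\cdot x_v)$. Both matrices have entries in $[0,kM/n]$. If $g$ is a bounded function of the labels, we may replace $x_v$ by $f_v$ in the sums defining $Tg$ and $T^0g$. Thus, entry by entry,
\begin{equation}\label{eq:T}
Tg=\Theta g+d\langle g,\one\rangle\one+O(\sqrt I)\,,\qquad
T^0g=d\langle g,\one\rangle\one+O(\sqrt I)\,.
\end{equation}

Under $\P'$, the expected numbers of edges and of isolated vertices, divided by $n$, are the averages over $u$ of $(T\one)_u/2$ and $\e^{-(T\one)_u}$, up to $o(1)$. Suppose one of these averages is more than $2\eta$ away from its value in (i). Then (i) has exponentially small probability by Lemma~\ref{lem:conc}, and we are done. Otherwise, since $\e^{-z}$ is strongly convex on $[0,kM]$,
\begin{equation}\label{eq:deg}
\|T\one-d\one\|_2=O(\sqrt\eta)\,.
\end{equation}

Put $\zeta=\sqrt\eta+\sqrt{a_1}$. Let $\phi$ be an eigenvector of $\Theta$ with $\|\phi\|_2=1$ and eigenvalue $\mu$, where $|\mu|\ge\gamma\sqrt d$. Since $\phi=\Theta\phi/\mu$, it is a function of the labels and $\|\phi\|_\infty\le M_1$. By~\eqref{eq:T} and~\eqref{eq:deg} we have $\|\Theta\one\|_2=O(\zeta)$, and hence $\langle\phi,\one\rangle=\langle\phi,\Theta\one\rangle/\mu=O(\zeta)$. Using~\eqref{eq:T} again,
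\begin{equation}\label{eq:eig}
\|T\phi-\mu\phi\|_\infty=O(\zeta)\,,\qquad\langle\phi,(T-T^0)\phi\rangle=\mu+O(\zeta)\,.
\end{equation}

\smallskip\noindent\emph{A guess that fails the test.} Round $\mu$ to a multiple $\tilde\mu$ of $1/n$. Draw the $\xi_v$ independently of each other and of the graph, with $\Pr[\xi_v\ne0]=\alpha$ and $\E\xi_v=\alpha\phi_v/M_1$. This is a guess except with exponentially small probability. Below, $\E'$ denotes expectation over $\P'$ and $\xi$.

Write $\hat T=(1-s)T$ and $\hat\mu=(1-s)\mu$. Walks with a repeated vertex contribute $O(1/n)$ to $\hat T^\ell\phi$, so
\[
\E'Y_v=\hat\mu^{-\ell}(\hat T^\ell\phi)_v+o(1)=\phi_v+O_\ell(\zeta)+o(1)\,.
\]
In the second moment, pairs of paths whose union contains a cycle contribute $O(1/n)$. Any other pair shares its first $\ell-j$ edges, for some $j$, and is disjoint afterwards. Hence
\[
\E'Y_v^2=\hat\mu^{-2\ell}\Big(\frac{M_1^2}{\alpha}\,\hat T^\ell\one+\sum_{j=1}^\ell\hat T^{\ell-j}\big[(\hat T^j\phi)^2\big]\Big)_v+o(1)\,,
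\]
where the square is taken entrywise. Average over $v$, and use the symmetry of $T$, equations~\eqref{eq:deg} and~\eqref{eq:eig}, and the bound $(1-s)d/\hat\mu^2\le\rho$. This gives
\[
\frac1n\sum_v\E'Y_v^2\le\frac{M_1^2\rho^\ell}{\alpha}+\frac1{1-\rho}+O_{\alpha,\ell}(\zeta)+o(1)\le V:=\frac1{1-\rho}+2\,,
\]
once $\ell$ is large and then $\zeta$ is small. The point is that $V$ does not depend on $\alpha$.

Let $\bar y=\E'y$. Clipping changes $Y_v$ by at most $Y_v^2/K$, so
\[
\|\bar y-\phi\|_1\le V/K+K\max_v\P'(v\text{ is not tame})+O_\ell(\zeta)+o(1)\,.
\]
All edge probabilities are $O(1/n)$, so the second term tends to $0$ uniformly as $D\to\infty$. We can therefore make $\|\bar y-\phi\|_1$ as small as we like by choosing $K$ large, then $\alpha$ and $\ell$ as above, then $D$ large, and finally $\eta$ and $a_1$ small. The entries of $T-T^0$ are $O(1/n)$, so by~\eqref{eq:eig} we can arrange that
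\[
|\langle\bar y,(T-T^0)\bar y\rangle|\ge\tfrac34\sqrt d\,.
\]

Changing one edge of $G_1$, or one entry of $\xi$, changes $y$ in at most $2(D+1)^\ell$ places. Indeed, an affected vertex is tame in the smaller of the two graphs. It is therefore joined to the site of the change by a path of length at most $\ell$ whose vertices have degree at most $D$.

We now apply Lemma~\ref{lem:conc} three times. First, each entry of $(T-T^0)y$ has variance $O(1/n)$, so $\Psi=\langle y,(T-T^0)y\rangle$ has mean $\langle\bar y,(T-T^0)\bar y\rangle+o(1)$. Second, $n\Psi$ has bounded differences, so $|\Psi|\ge\sqrt d/2$ except with exponentially small probability. Third, condition on $\xi$ and $G_1$. We may assume that $G_1$ has at most $dn$ edges, since otherwise (i) fails. Then $S$ has conditional mean $sn\Psi/2+O(1)$, so $|S|\ge s\sqrt d\,n/8$ except with exponentially small probability. This violates (ii), and the lemma follows.
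\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}(a)]
Choose $\gamma>1$ with $\gamma|\lambda|\sqrt d<1$, and take $\typ$ from Lemma~\ref{lem:strong}. We claim that for small enough $a_0,c>0$,
\[
\E[L_\omega1_\typ\mid\sigma]\le C\e^{(1-2c)nI}\qquad\text{whenever }I\le a_0\,.
\]
If $\|\Theta\|<\gamma\sqrt d$, this follows from Lemma~\ref{lem:annealed}. Otherwise, Lemmas~\ref{lem:annealed} and~\ref{lem:strong} bound the left side by $C\e^{O(a_0)n-c_1n}\le C$.

Now average over $\sigma$ and over the prior. By~\eqref{eq:types}, for every $a\ge0$,
\[
\E\big[1_\typ\,w(a\le I\le a_0)\big]\le\e^{-2can+o(n)}\,.
\]
Both statements follow from Markov's inequality and $\P(\typ)\to1$.
\end{proof}

\subsection{From the barrier to the running time}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
We first show that the start is warm. With high probability $G$ has at most $dn$ edges. In that case $L_\omega\ge\e^{-O(\eta)n}$ whenever all entries of $\theta$ are within $\eta<d/2$ of $d$. Since the prior is open-minded and $\eta$ is arbitrary,
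\[
\bar L(\tau):=\int L_{(\tau,\theta)}\,d\nu(\theta\mid\tau)\ge\e^{-o(n)}
\]
uniformly in $\tau$. The initial distribution has density at most $\e^{o(n)}/\bar L(\tau)\le\e^{o(n)}$ with respect to $w$. Because $w$ is invariant, the same bound holds at every later time.

Next we show that the chain cannot jump over the barrier. Consider a uniformly random vertex, and write $\mathsf H$ for entropy, so that $I(\tau)=\log k-\mathsf H(\sigma\mid\tau)$. Suppose $\tau$ and $\tau'$ differ on at most $\delta n$ vertices, where $\delta\le1/2$. Conditioning on whether the vertex is one of these gives
\[
\mathsf H(\sigma\mid\tau')\le\mathsf H(\sigma\mid\tau)+h(\delta)+\delta\log k\,,
\]
where $h$ is the binary entropy. The same holds with $\tau$ and $\tau'$ exchanged. Choose $\delta$ so that $h(\delta)+\delta\log k\le a_0/2$, and let $a=\min(\eps^2,a_0/2)$.

By~\eqref{eq:types}, with high probability $\nu(I\ge a)\le\e^{-an/2}$, so the chain starts with $I<a$. If it ever reaches $I\ge a$, it first does so in the set $\{a\le I\le a_0\}$. By Theorem~\ref{thm:barrier}(a), the probability that this happens within $t$ steps is at most $t\,\e^{-can+o(n)}$. Take $t=\e^{can/2}$ and apply~\eqref{eq:ov}.
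\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
The second claim is Theorem~\ref{thm:time}. For the first, let $\Delta$ be the denominator in~\eqref{eq:dup}. Counting the edges within and between groups shows that, with high probability,
\[
\log L_{(\sigma,\theta)}\ge n\big(d\Delta/(2k)-O(\eta)-o(1)\big)
\]
for all $\theta$ within $\eta$ of the true rates. These hypotheses have prior mass $\Omega(k^{-n})$. Since $d>\dup$ means $d\Delta/(2k)>\log k$, the total mass of $w$ is $\e^{\Omega(n)}$. By Theorem~\ref{thm:barrier}(a) the posterior is concentrated on $\{I>a_0\}$, where the overlap is at least $(1+a_0)/k$ by~\eqref{eq:ov}.
\end{proof}

\subsection{Above the Kesten--Stigum bound}

We prove Theorem~\ref{thm:barrier}(b) by the quadratic replica coupling of Guerra and Toninelli~\cite{GT02}.

Since $d\lambda^2>1$, there is a $b\in(-1,1)$ with $db^2<1<d\lambda b$. Let the labels be uniform in $\{\pm1\}$. Let $\theta_{uv}$ be either $d(1+b\tau_u\tau_v)$ or the constant $d$, with prior probability $1/2$ each. For the first choice, $L_\omega$ is the product over pairs of
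\[
L_{uv}(\tau)=1+b\tau_u\tau_v\,\frac{A_{uv}-p}{1-p}\,.
\]

Condition on a $\sigma$ whose groups have sizes $n/k+O(n^{2/3})$. Fix a unit vector $z\in\R^{k-1}$ and a small $h>0$. Let $\mathcal C$ be the set of labelings whose average on each group $r$ is $h\,z\cdot x^{(r)}$, up to rounding. On $\mathcal C$ we have $I=h^2/2+O(h^4)+o(1)$, and the prior mass of $\mathcal C$ is $\e^{-n(h^2/2+O(h^4)+o(1))}$. Moreover
\[
g:=\frac{d\lambda b}2\,\Big|\frac1n\sum_v\tau_vx_v\Big|^2=\frac{d\lambda b\,h^2}2+o(1)
\]
is constant on $\mathcal C$.

Keep each pair independently with probability $t$, and let $Z_t$ be the average over $\mathcal C$ of the product of $L_{uv}$ over the kept pairs. Write $\langle\cdot\rangle_t$ for the corresponding Gibbs average, and $O_{12}=\frac1n\sum_v\tau_v\tau'_v$ for the overlap of two replicas.

The derivative of $\E\log Z_t$ is the sum over pairs of $\E\log\langle L_{uv}\rangle$, where the average omits the pair $uv$. Omitting one pair changes $\langle\tau_u\tau_v\rangle$ by $O(1/n)$ in expectation. Using $\log(1+y)\ge y-Cy^2$ for $y\ge-|b|$, we get
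\begin{equation}\label{eq:deriv}
\frac{d}{dt}\,\E\log Z_t\ge ng-Cn\,\E\langle O_{12}^2\rangle_t-O(1)\,.
\end{equation}

To bound the overlap, let $S_r=\sum_{v:\sigma_v=r}\tau_v\tau'_v$. For $\tau,\tau'\in\mathcal C$, the expected product of the two weights is at most
\[
\exp\Big(2tng+\frac{tdb^2}{2n}\sum_{r,r'}\big(1+\lambda\,x^{(r)}\cdot x^{(r')}\big)S_rS_{r'}+O(1)\Big)\,.
\]
Since $\lambda\le1$, the double sum is at most $k\sum_rS_r^2$. So is $n^2O_{12}^2$.

The uniform measure on $\mathcal C$ is at most a polynomial factor times the product measure with the same means. Under two copies of that product measure, the $S_r$ are independent sums of about $n/k$ independent signs, with means $O(h^2n)$. Choose $c>0$ with $db^2+2c<1$. The sub-Gaussian bound for sums of signs then gives
\[
\E\big[Z_t^2\,\langle\e^{cnO_{12}^2}\rangle_t\big]\le\exp\big(2tng+Cnh^4+O(\log n)\big)\,.
\]

Let $\Gamma(t)=tng-\E\log Z_t$. By Jensen's inequality,
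\[
cn\,\E\langle O_{12}^2\rangle_t\le2\Gamma(t)+Cnh^4+O(\log n)\,.
\]
Inserting this in~\eqref{eq:deriv}, and using Gr\"onwall's inequality with $\Gamma(0)=0$, we find $\Gamma(1)\le C'(nh^4+\log n)$. By Lemma~\ref{lem:conc}, $\log Z_1$ is concentrated. Thus with high probability
\[
\log w(\mathcal C)\ge n\Big(\frac{d\lambda b-1}2\,h^2-O(h^4)-o(1)\Big)\,.
\]
Taking $h^2=3a$ completes the proof. \qed

\section{The Barrier for General Hamiltonians}\label{sec:general}

In a glassy system $F_0$ is smaller than the annealed free energy, so a first moment bound on the shell $\eps\le|R|\le2\eps$ cannot be compared with it. We use two applications of Lindeberg's method instead~\cite{CH06,Cha06}. The first replaces the edges by Gaussians, a familiar step at large degree~\cite{DMS17}. The second replaces the planted groups by independent signs. Constants in this section depend only on $k,q,M$ and $\kappa$.

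\subsection{Replacing the edges}

Let $W_{uv}$ for $u<v$ be independent standard Gaussians, and let $\langle\cdot\rangle$ be the Gibbs average for
\[
H_W(\tau)=U(\tau)+\frac1{\sqrt n}\sum_{u<v}W_{uv}\,J(\tau_u,\tau_v)\,.
\]
For a function $\psi$ of $(k-1)\times q$ matrices, define
\[
\Phi(\psi)=\frac1n\,\E\log\big\langle\e^{n\psi(R(\tau))}\big\rangle\,,
\]
where $W$ and $\sigma$ are independent. Put $\beta=\lambda\sqrt d$ and $g_\beta(R)=\frac\beta2\Tr RJR^{\mathsf T}$.

\begin{lemma}\label{lem:gauss}
Let $\psi$ be Lipschitz on bounded sets, and let $d\ge1$. With probability $1-\e^{-\Omega(n)}$,
\[
\Big|\log\sum_\tau\e^{H(\tau)+n(\psi-g_\beta)(R(\tau))}-F_0-n\Phi(\psi)\Big|\le\frac{C_1n}{\sqrt d}\,,
\]
where $C_1$ does not depend on $\psi$.
\end{lemma}

\begin{proof}
Condition on $\sigma$, and write $A_{uv}-p=(A_{uv}-p_{uv})+(p_{uv}-p)$. The second part contributes $ng_\beta(R)+O(1)$ to $H$, which cancels the term $-ng_\beta$.

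Now replace the variables $(A_{uv}-p_{uv})/\sqrt d$ by $W_{uv}/\sqrt n$ one at a time. The first three derivatives of the log-partition function in each variable are bounded in terms of $M$. The means agree and the variances differ by $O((|\lambda|+p)/n)$. The third absolute moments are $O(1/(n\sqrt d))$. So the conditional expectation of the log-partition function is
\[
\E_W\log\sum_\tau\e^{H_W(\tau)+n\psi(R(\tau))}+O(n/\sqrt d)\,.
\]
The case $\lambda=0$, $\psi=0$ shows that $F_0=\E\log\sum_\tau\e^{H_W(\tau)}+O(n/\sqrt d)$. Finally, Lemma~\ref{lem:conc} gives concentration over the edges given $\sigma$, and also concentration of the Gaussian expectation over $\sigma$.
\end{proof}

\subsection{Replacing the groups}

Define $\Phi_\pm$ in the same way as $\Phi$, but with the $x_v$ independent and uniform in $\{\pm1\}^{k-1}$. These vectors have the same mean and covariance as before.

\begin{lemma}\label{lem:signs}
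Let $t=\kappa^{1/4}$ and $c_2=(1-t)/4$, and put $g^*(R)=g_\beta(R)+c_2|R|^2$. Then $\Phi_\pm(\max(g^*,0))\le o(1)$.
\end{lemma}

\begin{proof}
Let $\beta'=\beta/t$, so that $|\beta'|\le t<1$. We first show that $\Phi_\pm(g_{\beta'})=o(1)$. Up to $O(1)$, adding $ng_{\beta'}$ to the Hamiltonian is the same as shifting $W_{uv}$ by $\beta'x_u\cdot x_v/\sqrt n$. This is a sum of $k-1$ independent shifts, one for each coordinate.

Consider a single shift $\beta'z_uz_v/\sqrt n$, with $z$ uniform in $\{\pm1\}^n$. As in~\cite{PWBM18}, the likelihood ratio between the shifted and unshifted matrices has second moment at most
\[
\E\exp\Big(\frac{\beta'^2}{2n}\Big(\sum_vz_v\Big)^2\Big)\le(1-\beta'^2)^{-1/2}\,.
\]
Their relative entropy is therefore $O(1)$. The log-partition function is $O(\sqrt n)$-Lipschitz in $W$, whatever $U$ is. By the Gaussian transportation inequality, the shift changes its mean by $O(\sqrt n)$. We apply the $k-1$ shifts in turn, conditioning on the earlier ones and absorbing them into $U$. This proves $\Phi_\pm(g_{\beta'})=o(1)$.

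Next, for each fixed $\tau$ the entries of $\sqrt nR$ are independent and sub-Gaussian with variance proxy at most $1$. So $\E\,\e^{n|R|^2/4}=O(1)$, and Jensen's inequality gives $\Phi_\pm(|R|^2/4)\le o(1)$.

We have $g^*=t\,g_{\beta'}+(1-t)|R|^2/4$, and $\Phi_\pm$ is convex by H\"older's inequality. Hence $X=\log\langle\e^{ng^*(R)}\rangle$ has mean at most $o(n)$. Its variance is $O(n)$, by the Gaussian Poincar\'e inequality and Lemma~\ref{lem:conc}. Since $\log\langle\e^{n\max(g^*,0)}\rangle\le\log2+\max(X,0)$, the lemma follows.
\end{proof}

Lemma~\ref{lem:signs} is a statement about all overlaps, and it can fail for the true groups. It does transfer at small overlaps. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,2]$ and $0$ on $[3,\infty)$, and put
\[
\psi_\eps(R)=\chi(|R|/\eps)\,g^*(R)\,.
\]

\begin{lemma}\label{lem:transfer}
$\Phi(\psi_\eps)\le C\eps^3+o(1)$.
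\end{lemma}

\begin{proof}
We have $\psi_\eps\le\max(g^*,0)$, so $\Phi_\pm(\psi_\eps)\le o(1)$ by Lemma~\ref{lem:signs}. We now exchange the two distributions of $x_v$, one vertex at a time.

The gradient of $\psi_\eps$ is $O(\eps)$ everywhere, and $R$ depends on $x_v$ through the term $x_ve_{\tau_v}^{\mathsf T}/n$. So $n\psi_\eps(R)$ has first derivative $O(\eps)$ in $x_v$, and second and third derivatives $O_\eps(1/n)$. The third derivative of $\log\langle\e^{n\psi_\eps}\rangle$ in $x_v$ is therefore $O(\eps^3)+O_\eps(1/n)$. The two distributions are bounded and share their first two moments, so each exchange changes the expectation by at most this order. Summing over $v$ and dividing by $n$ gives the result.
\end{proof}

\subsection{The height of the barrier}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
On the shell $\eps\le|R|\le2\eps$ we have $\psi_\eps-g_\beta=c_2|R|^2\ge c_2\eps^2$. Lemmas~\ref{lem:gauss} and~\ref{lem:transfer} give
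\[
\log Z(\eps\le|R|\le2\eps)\le F_0+n\big(-c_2\eps^2+C\eps^3+C_1/\sqrt d+o(1)\big)\,.
\]
Put $c=c_2/4$. For $\eps$ small and then $d$ large, this is at most $F_0-2c\eps^2n$.

For the other bound, apply Lemma~\ref{lem:gauss} with $\psi=0$ and with $\psi=-|R|^2$. In the second case, Jensen's inequality gives $\Phi(\psi)\ge-\E\langle|R|^2\rangle=-(k-1)/n$. Thus
\[
\sum_\tau\e^{H-ng_\beta}\le\e^{F_0+C_1n/\sqrt d}\,,\qquad
\sum_\tau\e^{H-ng_\beta-n|R|^2}\ge\e^{F_0-C_1n/\sqrt d-O(1)}\,.
\]
By the first inequality, the labelings with $|R|^2>3C_1/\sqrt d$ make up an exponentially small part of the second sum. On the remaining labelings $|g_\beta|=O(1/\sqrt d)$. Hence
\[
\log Z\big(|R|^2\le3C_1/\sqrt d\big)\ge F_0-O(n/\sqrt d)\,,
\]
which proves the claim for $d$ large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:temper}]
Changing one label moves $R$ by at most $\sqrt{2k}/n$. For $\delta=\eps/\sqrt{2k}$, a $\delta$-local chain therefore cannot leave $\{|R|<\eps\}$ without entering the shell.

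In case (1), the initial distribution is at most $1/Z(|R|<\eps)$ times the invariant measure $\e^H$. At each time the chain is thus in the shell with probability at most $\e^{-c\eps^2n}$.

In case (2), the initial distribution is exactly the restriction of the stationary weights to level $0$, since $F_0(H_0)=n\log q$. It has $|R|<\eps$ with high probability. Applying Theorem~\ref{thm:general} at every level, the shells have total weight at most $\e^{-2c\eps^2n+o(n)}$. In both cases, a union bound over time finishes the proof.
\end{proof}

\section{Conclusions}

We have shown that the free energy barrier proposed in~\cite{DKMZ11,BM16} exists, and that it stops Bayesian Monte Carlo from a random start everywhere below the Kesten--Stigum bound. At large degree it cannot be removed by changing the temperature or by designing a different pairwise Hamiltonian. Several questions remain.

Our lower bounds from random starts use the fact that the start is warm. If the parameters are clamped at their true values, a uniformly random labeling is far from equilibrium, and the chain first falls into the glassy phase. Theorem~\ref{thm:general} shows that the equilibrium of that phase is trapped. We do not know how to exclude an escape during the fall. We have also not addressed the corresponding question in~\cite{BM16} about belief propagation.

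It would be interesting to prove Theorem~\ref{thm:general} at every degree. The obstacle is that, on a sparse graph, the free energy responds to the planted partition through its joint correlations with many replicas, and a constraint on $R$ does not control these.

Finally, Theorem~\ref{thm:barrier}(b) is a statement about the weight of the shell, and it does not give an upper bound on the running time. Nor does it say that every sampler works above the Kesten--Stigum bound. Numerical work~\cite{AR23} suggests that some natural chains remain trapped well beyond it.

\end{document}
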